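\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
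\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\large The exact moment condition for semi-elliptic\\ L\'evy driven CARMA generalized processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

Berger constructed a stationary solution of $p(D)s=q(D)\dot L$ on $\bR^d$ when $q/p$ is holomorphic in a strip and the L\'evy white noise $\dot L$ has a logarithmic moment of order $d$. For semi-elliptic $p$ we replace this moment condition by a necessary and sufficient one, with no restriction on the solution other than stationarity. If the orders of $p$ in the $d$ variables are distinct, the exponent $d$ is optimal. Otherwise the strip condition can be dropped, and the optimal exponent is an explicit rational number smaller than $d$.

\section{Introduction}

A CARMA process is the continuous time counterpart of an ARMA time series. It is a stationary solution of
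\begin{align}\label{spde}
p(D)s=q(D)\dot L
\end{align}
on the real line, where $p$ and $q$ are polynomials and $\dot L$ is the derivative of a L\'evy process. Brockwell and Lindner \cite{BL} settled the question of existence. For non-deterministic noise, $q/p$ must have no pole on the imaginary axis and the L\'evy measure $\nu$ must have a logarithmic moment.

Spatial CARMA models were proposed by Brockwell and Matsuda \cite{BM} and by Pham \cite{Pham}. Berger \cite{B1} connected them by reading \eqref{spde} as an equation for random distributions on $\bR^d$. His existence theorem \cite[Theorem 4.3]{B1} gives a stationary solution if $q(i\cdot)/p(i\cdot)$ is holomorphic in a strip around $\bR^d$ and
\begin{align}\label{logd}
\int_{|r|>1}(\log|r|)^d\,\nu(dr)<\infty .
\end{align}
This solution is a moving average of the noise. In \cite{B2} he proved uniqueness, for $p$ without zeros in the strip, within spaces of restricted growth such as the Fourier hyperfunctions. Necessary conditions are known for restricted classes of solutions. Drapatz \cite{Dr} treats linear and causal solutions of the lattice equation, and Carrizo Vergara, Allard and Desassis \cite{CAD} treat solutions with second moments.

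Such restrictions matter when $d\ge2$. Weiss \cite{We} combined Rokhlin towers with Runge's theorem to construct non-constant stationary entire functions. Building on this idea, Slutsky, Sodin and Wennman \cite{SSW} obtained equivariant right inverses of $\bar\partial$, of the Laplacian and of the heat operator in several space variables. No moments enter these constructions. For many other operators, Runge approximation is obstructed by solutions supported in tubes, see \cite{CK}.

Our aim is to find the exact moment condition for all semi-elliptic $p$. This class contains the elliptic operators and the usual parabolic ones. Let $m_1\ge\dots\ge m_d$ be the orders of $p$ in the single variables and put $m_{d+1}=0$. Let $k\in\{0,\dots,d\}$ be the largest index with $m_1>\dots>m_{k+1}$, and set
\begin{align}\label{kappa}
\kappa=\sum_{i=1}^k\Big(1-\frac{m_{k+1}}{m_i}\Big).
\end{align}
We exclude the trivial case that $p$ divides $q$. Under Berger's strip condition, we prove that a stationary solution exists \emph{if and only if}
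\begin{align}\label{logk}
\int_{|r|>1}(\log|r|)^\kappa\,\nu(dr)<\infty .
\end{align}
If the orders are distinct, then $\kappa=d$, so \eqref{logd} is necessary. If moreover $p$ has no zeros on $i\bR^d$, the moving average is the only stationary solution. If two orders coincide, then $\kappa\le d-2$, the equivalence holds without the strip condition, and solutions are never unique. For instance, the operators
\[
1-\partial_1^2-\partial_2^2-\partial_3^2,\qquad 1+\partial_1^4-\partial_2^2-\partial_3^2,\qquad 1-\partial_1^6+\partial_2^4-\partial_3^2
\]
on $\bR^3$ have the exponents $0$, $1/2$ and $3$, while \cite{B1} requires $3$ in each case. The case $k=0$ is close to \cite{SSW}. The main novelty lies in the case $k\ge1$.

The main result is Theorem \ref{main}. Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the deterministic estimates. In particular, we bound the growth of solutions which are bounded on most of the space. The use of the Remez inequality for this purpose is inspired by the work of Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS} on discrete harmonic functions. In Section \ref{sec4} we adapt the method of \cite{We,SSW} to spaces with a growth condition in $k$ variables. Section \ref{sec5} proves the main theorem and gives consequences for polynomials which are not semi-elliptic. Remark \ref{open} states what remains open. In Section \ref{sec6} we show that the stochastic heat equation on the line has no stationary solution at all.

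\section{Notation and Preliminaries}\label{sec2}

Polynomials, functions and measures are real unless stated otherwise. We write $|z|$ for the \emph{maximum norm}, $e_i$ for the unit vectors, $\lambda^d$ for Lebesgue measure, and $\tau_cf=f(\cdot-c)$. Further, $D=(\partial_1,\dots,\partial_d)$, $\cD=C_c^\infty(\bR^d)$, $P=p(D)$ and $P^*=p(-D)$. The constants $c,C,C_1,C_2,\dots$ are local to each proof, but $C_0$ is always the constant of Lemma \ref{local}.

\begin{definition}[cf.\ {\cite[Theorem 11.1.11]{Ho}}]
Let $m_1,\dots,m_d\in\bN$ and $|\alpha:m|=\sum_i\alpha_i/m_i$. A polynomial $p(z)=\sum_{|\alpha:m|\le1}p_\alpha z^\alpha$ is \emph{semi-elliptic} with orders $m_1,\dots,m_d$ if $p^\circ(z)=\sum_{|\alpha:m|=1}p_\alpha z^\alpha$ satisfies $p^\circ(i\xi)\ne0$ for all $\xi\in\bR^d\setminus\{0\}$.
\end{definition}

We number the variables so that $m_1\ge\dots\ge m_d$, and define $k$ and $\kappa$ as in \eqref{kappa}. Then either $k=d$, or $k\le d-2$ and $m_{k+1}=m_{k+2}$. For $1\le j\le k$ put
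\[
w_j(x)=\max_{i\le j}|x_i|^{m_i/(m_i-m_{j+1})},\qquad x\in\bR^j .
\]
Let $w=w_k$, with $w=0$ if $k=0$. Unless another splitting is specified, we write $z=(x,y)\in\bR^k\times\bR^{d-k}$. Conditions on absent variables are void. Note that $w_d(z)=|z|$ if $k=d$, and that
\begin{align}\label{volume}
\lambda^k(\{w<t\})=2^kt^\kappa,\qquad t>0 .
\end{align}

As in \cite{B1}, we regard a generalized process $s$ as a random element of $\cD'$. It is \emph{stationary} if all $\tau_cs$ have the same law. In that case $s*\varphi$ is a stationary random element of the Polish space $C^\infty(\bR^d)$ for each $\varphi\in\cD$. A \emph{L\'evy white noise} with triplet $(a,\gamma,\nu)$ is a generalized process $\dot L$ with $\bE e^{i\langle\dot L,\varphi\rangle}=\exp\int\Psi(\varphi(z))\,dz$, where
\[
\Psi(t)=i\gamma t-\tfrac12at^2+\int(e^{irt}-1-irt\one_{|r|\le1})\,\nu(dr).
\]
\emph{Throughout, $\dot L$ is non-deterministic}, that is, $a>0$ or $\nu\ne0$.

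\begin{lemma}\label{add}
Let $\Sigma\subset\bR^d\times\bR$ be a bounded Borel set with $b=(\lambda^d\otimes\nu)(\Sigma)\in(0,\infty)$. Let $(z_i,r_i)$ be iid, independent of $\dot L$, with law $b^{-1}(\lambda^d\otimes\nu)|_\Sigma$. Then the laws of $\dot L$ and $\dot L+\sum_{i=1}^nr_i\delta_{z_i}$ have total variation distance at most $n/(2\sqrt b)$.
\end{lemma}

\begin{proof}
In law, $\dot L$ is the sum of $N$ such jumps and an independent remainder, where $N$ is Poisson with mean $b$. The distance between the laws of $N$ and $N+1$ is $\frac12\bE|N/b-1|\le1/(2\sqrt b)$. Now use the triangle inequality.
\end{proof}

We need three classical results.
\begin{itemize}
\item[(R)] \emph{Remez inequality} \cite{BG}. Let $Q\subset\bR^d$ be a convex body, $G\subset Q$ a set of positive measure and $v$ a polynomial of degree at most $n$. Then $\sup_Q|v|\le(4d\,\lambda^d(Q)/\lambda^d(G))^n\sup_G|v|$.
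\item[(M)] \emph{Strong maximal theorem} \cite{JMZ}. Let $\cM f(x)$ be the supremum of the averages of $|f|$ over axis-parallel rectangles containing $x$. Then $\cM$ is bounded on $L^2(\bR^j)$.
\item[(O)] \emph{Open mapping lemma} \cite[proof of Theorem 2.11]{Ru}. Let $T$ be a continuous linear map of a complete metrizable topological vector space into itself. If $\overline{T(U)}$ is a neighbourhood of $0$ for every neighbourhood $U$ of $0$, then $T$ is open and onto.
\end{itemize}

\section{Semi-elliptic equations}\label{sec3}

In this section and the next, $p$ is semi-elliptic.

\subsection{A local estimate}
For $A,\Lambda\ge1$, the \emph{$(A,\Lambda)$-box} at $z$ is
\[
Q=z+\prod_{i=1}^d[-X_i,X_i],\qquad X_i=A\Lambda^{-1/m_i}.
\]
Both directions of the main theorem rest on the following estimate.

\begin{lemma}\label{local}
There is $C_0\ge2$, depending only on $p$, with the following property. Let $Q$ be an $(A,\Lambda)$-box at $z$, let $Q^*$ be the concentric box with half-sides $C_0X_i$, and let $G\subset Q$ be a Borel set with $\lambda^d(G)\ge4^{-d}\lambda^d(Q)$. Then every $u\in C^\infty(\bR^d)$ satisfies
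\begin{align}\label{loc}
|u(z)|\le e^{C_0A}\Big(\sup_G|u|+\sup_{Q^*}|Pu|\Big)+e^{-A}\sup_{Q^*}|u| .
\end{align}
Moreover, there are a compactly supported $N_0\in L^1(\bR^d)$ and $h_0\in\cD$ with $PN_0=\delta_0-h_0$.
\end{lemma}

\begin{proof}
After a translation and a dilation we may assume that $Q=[-A,A]^d$, with $p$ replaced by
\[
p_\Lambda(\zeta)=\Lambda^{-1}p(\Lambda^{1/m_1}\zeta_1,\dots,\Lambda^{1/m_d}\zeta_d).
\]
These polynomials have bounded coefficients and the same principal part $p^\circ$. All constants below are independent of $\Lambda$ and $A$.

Put $g(\zeta)=p_\Lambda(i\zeta)p_\Lambda(-i\zeta)$. For real $\xi,\vartheta$ with $|\vartheta|\le1$, the difference $g(\xi+i\vartheta)-|p^\circ(i\xi)|^2$ is a combination of monomials $\xi^\alpha$, $|\alpha:m|<2$, with bounded coefficients. Hence $\Re g(\xi+i\vartheta)\ge c|\xi|^2-C$. The functions
\[
h_t^\Lambda(z)=(2\pi)^{-d}\int e^{iz\cdot\xi-tg(\xi)}\,d\xi,\qquad t>0,
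\]
are therefore entire, and they are real on $\bR^d$. Let $\Theta=4^{d+1}de$. Shifting the contour by $\pm ie_l$ gives, for $z,z'\in\bR^d$,
\begin{align}\label{ht}
|D^\alpha h^\Lambda_t(z+iz')|\le C_\alpha e^{C_1t-|z|}\qquad(t\ge1,\ |z'|\le\Theta t).
\end{align}
For $t<1$ we use the identity
\[
h^\Lambda_t(z)=t^{-\sum_i1/(2m_i)}\,h_1^{\Lambda/\sqrt t}\big(t^{-1/(2m_1)}z_1,\dots,t^{-1/(2m_d)}z_d\big).
\]
Together with \eqref{ht}, it gives $\|p_\Lambda(-D)h^\Lambda_t\|_{L^1}\le Ct^{-1/2}$, and $|D^\alpha h_t^\Lambda(z)|\le C_\alpha e^{-|z|}$ for $|z|\ge1$. Thus $N=\int_0^Ap_\Lambda(-D)h^\Lambda_t\,dt$ satisfies
\[
p_\Lambda(D)N=\delta_0-h^\Lambda_A,\quad \|N\|_{L^1}\le e^{C_2A},\quad |D^\alpha N(z)|\le C_\alpha e^{C_2A-|z|}\ \ (|z|\ge1).
\]
Fix $\chi_0\in\cD$ with $\one_{|z|\le1}\le\chi_0\le\one_{|z|\le2}$. For $B\ge1$ let $\chi=\chi_0(\cdot/(BA))$. Then
\begin{align}\label{param}
p_\Lambda(D)(\chi N)=\delta_0-\chi h^\Lambda_A+\varrho,
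\end{align}
where $\varrho\in\cD$ is supported in $\{BA\le|z|\le2BA\}$ and $|\varrho(z)|\le Ce^{C_2A-|z|}$. The case $A=B=\Lambda=1$ gives the last assertion of the lemma.

Let $Q'=(2B+1)Q$, $S=\sup_{Q'}|u|$, $F=\sup_{Q'}|p_\Lambda(D)u|$ and $v=h^\Lambda_A*(\one_{Q'}u)$. Convolving \eqref{param} with $u$ shows that
\[
\sup_Q|u-v|\le e^{C_3A}(F+e^{-BA/2}S).
\]
By \eqref{ht}, $v$ is entire and $|v|\le e^{C_3A}S$ on $\{|\Im z|\le\Theta A\}$. Here $C_3$ is independent of $B$. By Cauchy's estimates on complex lines through $0$, the Taylor polynomial $v_n$ of degree $n$ satisfies $\sup_Q|v-v_n|\le\Theta^{-n}e^{C_3A}S$. Applying (R) to $v_n$ yields
\begin{align*}
|u(0)|&\le(\Theta/e)^n\Big(\sup_G|u|+2\sup_Q|u-v_n|\Big)\\
&\le2\Theta^ne^{C_3A}\Big(\sup_G|u|+F\Big)+2e^{C_3A}\big(e^{-n}+\Theta^ne^{-BA/2}\big)S .
\end{align*}
Take $n=\lceil(C_3+3)A\rceil$. For a sufficiently large constant $B$, the last term is at most $e^{-A}S$. This proves \eqref{loc} with a suitable $C_0\ge2B+1$.
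\end{proof}

\subsection{Solutions which are bounded on most of the space}
Let $f$ be continuous on $\bR^d$, let $1\le j\le d$ and $K,\rho>0$. Define
\begin{align*}
B_j(f,K,\rho)&=\Big\{x\in\bR^j:\max_{y\in\bR^{d-j},\,|y|\le\rho}|f(x,y)|>K\Big\},\\
\eps_j(f,K,\rho)&=\sup_{R>0}\frac1{2R}\int_{-R}^R\cM\one_{B_j(f,K,\rho)}(te_j)\,dt .
\end{align*}
The functional $\eps_j$ is lower semicontinuous in $f$. It bounds the density of $B_j$ in every rectangle centred at $0$, and
\begin{align}\label{subadd}
\eps_j(f\pm g,2K,\rho)\le\eps_j(f,K,\rho)+\eps_j(g,K,\rho).
\end{align}

\begin{definition}
The function $f$ is \emph{tight} if $\eps_j(f,K,\rho)\to0$ as $K\to\infty$, for all $j$ and $\rho$.
\end{definition}

The tight functions form a vector space which contains the bounded continuous functions.

\begin{lemma}\label{tight}
A stationary random field $f$ with continuous paths is almost surely tight.
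\end{lemma}

\begin{proof}
We use Calder\'on's transference argument \cite{Ca}. Let $Y$ be a bounded, measurable, stationary field on $\bR^j$. Restrict $\cM$ to rectangles with sides at most $n$, apply (M) to $Y\one_{|x|\le R+n}$, and take expectations. Letting $R\to\infty$ and then $n\to\infty$ gives $\bE(\cM Y(0))^2\le C\,\bE Y(0)^2$.

Apply this to $\one_{B_j}$, and then in dimension one to $t\mapsto\cM\one_{B_j}(te_j)$. We obtain
\[
\bE\,\eps_j(f,K,\rho)^2\le C\,\bP\big(0\in B_j(f,K,\rho)\big)\to0\qquad(K\to\infty).
\]
Since $\eps_j$ is monotone in $K$ and in $\rho$, the claim follows.
\end{proof}

The next result is of Phragm\'en--Lindel\"of type, but it assumes no growth bound.

\begin{proposition}\label{growth}
Let $1\le j\le k$ and $\delta,\rho>0$. There are $\eps,C>0$ such that, whenever $u\in C^\infty(\bR^d)$ is tight, $Pu$ is bounded and $\eps_j(u,K,\rho+1)\le\eps$,
\[
|u(x,y)|\le C(K+\|Pu\|_\infty)e^{\delta w_j(x)}\qquad(x\in\bR^j,\ y\in\bR^{d-j},\ |y|\le\rho).
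\]
\end{proposition}

\begin{proof}
We argue by induction on $j$. We may assume that $\delta\le1/2$ is small. Let $\eta=\delta/C_0$ and $R\ge2/\eta$. For $1\le i\le d$ put
\[
\mu=m_{j+1},\qquad\ell_i=R^{1-\mu/m_i},\qquad\sigma_i=m_j/m_i .
\]
Since $j\le k$, we have $\sigma_i<1$ for $i<j$. For $i>j$ we have $\sigma_i\ge\sigma_{j+1}>1$ and $\ell_i\le1$.

Write $B=B_j(u,K,\rho+1)$. There are points $t_\pm\in\pm[2\ell_j,3\ell_j]$ with $\cM\one_B(t_\pm e_j)\le6\eps$. On the set $U=\{t_-<x_j<t_+,\ |y|<\rho+1\}$ define
\begin{gather*}
\theta=\min\Big\{1,\frac{x_j-t_-}{\ell_j},\frac{t_+-x_j}{\ell_j}\Big\},\qquad\tilde\theta=\min\{1,\rho+1-|y|\},\\
V=\max\Big\{1,\ \max_{i<j}\Big(\frac{|x_i|}{\ell_i\theta^{\sigma_i}}\Big)^{1/(1-\sigma_i)},\ \tilde\theta^{-1/(\sigma_{j+1}-1)}\Big\},\qquad W=\delta RV .
\end{gather*}
The last entry of $V$ is omitted if $j=d$.

We claim that $S=\sup_U|u|e^{-W}$ is finite. For $j=1$ the set $U$ is bounded. For $j>1$, the variables $x_j$ and $y$ are bounded on $U$, and $W\ge c\,w_{j-1}(x_1,\dots,x_{j-1})$ for some $c>0$. As $u$ is tight, the induction hypothesis applies with some large $K$ and gives the claim.

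Fix $z=(x,y)\in U$. Let $Q$ be the $(A,\Lambda)$-box at $z$ with
\[
A=\eta RV(z)\ge2,\qquad\Lambda=R^\mu\big(V(z)/\theta(z)\big)^{m_j}\ge1 .
\]
Its half-sides are $X_i=\eta\ell_iV^{1-\sigma_i}\theta^{\sigma_i}$. By the definition of $V$,
\begin{align}\label{sides}
X_i\ge\eta|x_i|\quad(i<j),\qquad X_j=\eta\ell_j\theta,\qquad X_i\le\eta\tilde\theta\quad(i>j).
\end{align}
It follows that $Q^*\subset U$. On $Q^*$, the functions $\theta$ and $\tilde\theta$ are at least $1-C_0\eta$ times their values at $z$, and for $i<j$ the $i$-th coordinate has modulus at most $(1+C_0\eta)X_i/\eta$. Hence $\sup_{Q^*}V\le(1+C_1\eta)V(z)$, where $C_1$ depends only on $p$. If $\delta\le1/(2C_1)$, this gives
\[
\sup_{Q^*}W\le W(z)+A/2 .
\]

By \eqref{sides}, the rectangle in $\bR^j$ with centre $x$ and half-sides $3X_i/\eta$ contains $t_+e_j$ or $t_-e_j$. So $B$ has density at most $6\eps(3/\eta)^j$ in the projection of $Q$. Choose $\eps$ so that this is at most $1/2$. Then $|u|\le K$ on at least half of $Q$. Since $C_0A=W(z)$, estimate \eqref{loc} gives
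\[
|u(z)|e^{-W(z)}\le K+\|Pu\|_\infty+e^{-A/2}S .
\]
Taking the supremum over $z$, we get $S\le2(K+\|Pu\|_\infty)$.

If $w_j(x)\le R$ and $|y|\le\rho$, then $V=1$, so $|u(x,y)|\le2(K+\|Pu\|_\infty)e^{\delta R}$. Now take $R=\max\{w_j(x),2/\eta\}$.
\end{proof}

For distinct orders we obtain a Liouville theorem.

\begin{corollary}\label{liouville}
Let $k=d$, and let $u\in C^\infty(\bR^d)$ be tight with $Pu=0$.
\begin{itemize}
\item[i)] If $p$ has no zero on $i\bR^d$, then $u=0$.
\item[ii)] If $p=p^\circ$, then $u$ is constant.
\end{itemize}
\end{corollary}

\begin{proof}
i) Proposition \ref{growth} gives $u(z)=O(e^{\delta|z|})$ for every $\delta>0$. By semi-ellipticity and compactness, $|p(i\cdot)|$ is bounded away from zero in a strip around $\bR^d$. So for $\varphi\in\cD$, the Fourier transform gives a solution of $P^*v=\varphi$ which decays exponentially with all its derivatives. Then $\langle u,\varphi\rangle=\lim_{R\to\infty}\langle u,P^*(\chi_0(\cdot/R)v)\rangle=0$.

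ii) The functions $u(\Lambda^{1/m_1}z_1,\dots,\Lambda^{1/m_d}z_d)$, $\Lambda\ge1$, are tight solutions, and they have the same $\eps_d$ as $u$. By Proposition \ref{growth} they are uniformly bounded on the unit cube. Thus $u$ is bounded. Its Fourier transform is supported at $0$, so $u$ is constant.
\end{proof}

Next we bound the size of a source which a tight solution can have.

\begin{proposition}\label{jump}
Let $k\ge1$, and let $q$ be a polynomial not divisible by $p$. There are $\varphi\in\cD$ and $\eps,C>0$ with the following property. Suppose that $u\in C^\infty(\bR^d)$ is tight, that $\eps_k(u,K,7)\le\eps$, and that
\[
Pu=r\,\tau_{z^0}q(D)\varphi,\qquad r\in\bR,\quad z^0=(x^0,y^0),\quad|y^0|\le1 .
\]
Then $|r|\le Ke^{C(1+w(x^0))}$.
\end{proposition}

\begin{proof}
As a polynomial in $z_1$, $p$ has degree $m_1$ and a constant leading coefficient. Division of $q$ by $p$ leaves a remainder $\tilde q\ne0$ of smaller degree in $z_1$. Choose $\zeta\in\bR^{d-1}$ with $\tilde q(\cdot,\zeta)\ne0$. By prescribing initial values, we find a solution of $p(-\partial_1,\zeta)g=0$ with $\tilde q(-\partial_1,\zeta)g(0)\ne0$. Then
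\[
v(z)=g(z_1)e^{-\zeta\cdot(z_2,\dots,z_d)}
\]
satisfies $P^*v=0$, $q(-D)v(0)\ne0$ and $|D^\alpha v(z)|\le C_\alpha e^{C|z|}$. Fix $\varphi\in\cD$, supported in $\{|z|\le1\}$, with $\int v\,q(D)\varphi=1$.

Let $R=1+w(x^0)$, $\mu=m_{k+1}$, $\ell_i=R^{1-\mu/m_i}$, and
\[
\|z\|=\max_i\frac{|z_i|}{\max\{1,\ell_i\}} .
\]
Then $Pu$ is supported in $\{\|z\|\le2\}$. Choose $\chi\in\cD$ equal to $1$ on $\{\|z\|\le4\}$ and supported in $\{\|z\|\le5\}$, with derivatives bounded independently of $R$. Since $r=\int u\,P^*(\chi\,\tau_{z^0}v)$ and $\ell_i\le R$,
\[
|r|\le e^{C_1R}\sup_{4\le\|z\|\le5}|u(z)| .
\]
For small $\eps$, Proposition \ref{growth} with $\delta=1$ and $\rho=6$ gives $|u|\le(K+|r|)e^{C_2R}$ on $\{\|z\|\le6\}$.

Put $B=C_1+C_2+1$. For $4\le\|z\|\le5$, consider the $(A,\Lambda)$-box $Q$ at $z$ with $A=BR$ and $\Lambda=(C_0B)^{m_1}R^\mu$. Its half-sides are fixed multiples of the $\ell_i$, and $C_0X_i\le\ell_i$. Hence $Q^*\subset\{3\le\|\cdot\|\le6\}$, and $Pu=0$ on $Q^*$. The projection of $Q$ to $\bR^k$ fills a fixed fraction of $\prod_{i\le k}[-6\ell_i,6\ell_i]$. So for small $\eps$ we have $|u|\le K$ on at least half of $Q$. By \eqref{loc},
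\[
|r|\le e^{(C_1+C_0B)R}K+e^{-R}(K+|r|).
\]
As $R\ge1$, the assertion follows.
\end{proof}

\subsection{Fundamental solutions in tubes}
Now let $k<d$. Then $y_1$ and $y_2$ have the same order $\mu=m_{k+1}$. We show that a source can be moved in either of these two directions with an exponentially small error. This replaces the pole pushing in the proof of Runge's theorem. We write $\|\cdot\|_{TV}$ for the total variation norm.

\begin{proposition}\label{push}
Let $\mathbf e$ be the first or second unit vector of $\bR^{d-k}$, and let $\ell\ge1$. There is $C>0$ such that for every $A\ge1$ there are finite signed measures $N,J,H$ with
\[
\delta_0=PN+J+H,\qquad\|N\|_{TV}\le e^{CA},\qquad\|H\|_{TV}\le e^{-A}.
\]
They are supported in $\Gamma=\{w(x)\le CA,\ \dist(y,[0,\ell\mathbf e])\le2\}$, and $J$ is also supported in $\{|y-\ell\mathbf e|\le1\}$.
\end{proposition}

\begin{proof}
Let $n=\lceil2C_0\ell\rceil$ and $A_j=(C_0+1)^j(A+\log n)$. For $0\le j\le n$ put
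\[
\Gamma_j=\Big\{(x,y):|x_i|\le\sum_{l=0}^{j-1}A_l^{1-\mu/m_i}\ \ (i\le k),\quad\big|y+\tfrac{j\ell}{n}\mathbf e\big|\le1\Big\}.
\]
For $j<n$ and $z\in\Gamma_j$, let $Q$ be the $(A_j,(C_0A_j)^\mu)$-box at $z$. Its half-side in the direction $x_i$ is at most $A_j^{1-\mu/m_i}$. Its half-sides in the $y$-directions are at most $1/C_0$, with equality in the direction $\mathbf e$. Since $\ell/n\le1/(2C_0)$, at least a quarter of each side of $Q$ lies in the corresponding side of $\Gamma_{j+1}$. Also, $Q^*$ and $\Gamma_{j+1}$ lie in $-\Gamma$ if $C$ is large. So \eqref{loc} gives
\[
\sup_{\Gamma_j}|u|\le e^{C_0A_j}\Big(\sup_{\Gamma_{j+1}}|u|+\sup_{-\Gamma}|Pu|\Big)+e^{-A_j}\sup_{-\Gamma}|u| .
\]
We iterate this, using $C_0\sum_{l<j}A_l=A_j-A_0$ and $ne^{-A_0}=e^{-A}$. For large $C$ and all smooth $u$, the result is
\[
|u(0)|\le e^{CA}\sup_{-\Gamma}|Pu|+e^{CA}\sup_{\Gamma_n}|u|+e^{-A}\sup_{-\Gamma}|u| .
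\]
By the Hahn--Banach theorem, the functional $(Pu,u,u)\mapsto u(0)$ extends with the same bound to $C(-\Gamma)\oplus C(\Gamma_n)\oplus C(-\Gamma)$. The extension is represented by three measures. Their reflections at the origin are $N$, $J$ and $H$.
\end{proof}

\begin{corollary}\label{fund}
For every $R\ge1$ there are $\eta>0$ and a signed measure $E$ on $\{|y|\le R\}$ such that $\int e^{\eta w}\,d|E|<\infty$ and $PE=\delta_0$ in $\{|y|<R\}$.
\end{corollary}

\begin{proof}
Let $C$ be the constant of Proposition \ref{push} for $\ell=2R+1$. Put $B=C+2$ and $A(x)=\max\{2,\eta w(x)\}$. If $w(x')\le CA(x)$, then
\[
|x_i-x_i'|\le\big(A(x)/\eta\big)^{1-\mu/m_i}\big(1+(C\eta)^{1-\mu/m_i}\big).
\]
Hence we can fix $\eta$ so small that $A(x-x')\le(1+\frac1{2B})A(x)$ for all such $x,x'$.

Let $v\in\cD$ be supported in $\{|y|<R\}$, and put $S=\sup|v|e^{-BA}$ and $F=\sup|Pv|e^{-A}$. At a point $z=(x,y)$ with $|y|<R$, apply Proposition \ref{push} with $A=A(x)$. Then $J*v(z)=0$, so $v(z)=N*Pv(z)+H*v(z)$. This gives
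\[
|v(z)|e^{-BA(x)}\le F+e^{-A(x)/2}S .
\]
Thus $S\le2F$, and in particular $|v(0)|\le2e^{2B}\sup|Pv|e^{-A}$. By the Hahn--Banach theorem there is a finite signed measure $\pi$ on $\{|y|\le R\}$ with $v(0)=\int(Pv)e^{-A}\,d\pi$ for all such $v$. Let $E$ be the reflection of $e^{-A}\pi$.
\end{proof}

\section{Stationary fields constructed from L\'evy white noise}\label{sec4}

In this section $k<d$. Let $\cG$ be the Fr\'echet space of all $f\in C^\infty(\bR^d)$ with
\[
\|f\|_n=\max_{\alpha_1+\dots+\alpha_d\le n}\ \sup_{x\in\bR^k,\,|y|\le n}|D^\alpha f(x,y)|e^{-w(x)/n}<\infty\qquad(n\in\bN).
\]
If $f$ vanishes near the compact set $\{w\le t,\ |y|\le n\}$, then
\begin{align}\label{tail}
\|f\|_n\le e^{-t/(2n)}\|f\|_{2n}.
\end{align}
In particular, $\cD$ is dense in $\cG$, and $\cG$ is separable. There is $C_w\ge1$ with $w(x-x')\le C_w(w(x)+w(x'))$. So every measure $E$ supported in $\{|y|\le R\}$ satisfies
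\begin{align}\label{conv}
\|E*f\|_n\le\|f\|_{n'}\int e^{C_ww/n'}\,d|E|\qquad\text{for }n'\ge C_wn+R .
\end{align}

We equip $\cD'$ with the law of $\dot L$. Let $\cX$ be the space of measurable maps $u:\cD'\to\cG$, modulo null sets, such that $u(\tau_c\omega)=\tau_cu(\omega)$ almost surely for each $c\in\bR^d$. With convergence in probability, $\cX$ is a closed subspace of $L^0(\cD';\cG)$. Hence it is complete and metrizable. The sets
\[
U(n,\eps)=\{u\in\cX:\bP(\|u\|_n>\eps)<\eps\}
\]
form a base of neighbourhoods of $0$.

The first step is to cut space into large cells using only the noise. We use Voronoi cells of a sparse point process, a familiar device for factors of point processes (cf.\ \cite{Ti}).

\begin{lemma}\label{cells}
There are measurable maps $c_M(\omega,z)\in\bR^d$, $M\in\bN$, defined for all $z\in\bR^d$ and all $\omega$ in an invariant set of probability one, such that:
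\begin{itemize}
\item[i)] $c_M(\tau_b\omega,z+b)=c_M(\omega,z)+b$ for all $b\in\bR^d$;
\item[ii)] for every $t$, the probability that $c_M$ is constant on $\{|z|\le t\}$ tends to $1$ as $M\to\infty$;
\item[iii)] for every $R\bZ^d$-periodic Borel set $\cW$, the probability $\bP(-c_M(0)\in\cW)$ tends to the density of $\cW$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y=|\dot L*\varphi|$, where $0\ne\varphi\in\cD$ is supported in $\{|z|\le1/4\}$. Order the points of $\bR^d$ lexicographically by $(Y(z),z)$. Every non-empty compact set has a largest point. Let $\Pi$ be the set of those $z$ which are largest in $z+[-M,M]^d$. This is an equivariant point process, and its points are more than $M$ apart.

The variable $Y(0)$ is unbounded, since a non-degenerate infinitely divisible law has unbounded support. It is independent of $\max_{1\le|z|\le M+1}Y(z)$, so it exceeds this maximum with positive probability. On that event, the largest point of $[-1,1]^d$ belongs to $\Pi$. Distant translates of the event are independent, so $\Pi\ne\emptyset$ almost surely.

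Let $c_M(z)$ be the point of $\Pi$ nearest to $z$ in the Euclidean distance, with ties broken lexicographically. Then i) holds. The Voronoi cell $V_c$ of $c\in\Pi$ is convex and contains the open Euclidean ball of radius $M/2$ around $c$. So for $0<\theta<1$, every point of $V_c^\theta=c+(1-\theta)(V_c-c)$ is the centre of an open ball of radius $\theta M/2$ inside $V_c$. By stationarity and Fubini's theorem,
\[
\bP\Big(0\in\bigcup_{c\in\Pi}V_c^\theta\Big)=\bE\sum_{c\in\Pi\cap[0,1)^d}\lambda^d(V_c^\theta)=(1-\theta)^d,
\]
where the second equality follows from the first with $\theta=0$. Taking $\theta=M^{-1/2}$ gives ii). Finally, iii) follows from ii) and
\[
\bP(-c_M(0)\in\cW)=R^{-d}\,\bE\int_{[0,R]^d}\one_\cW(z-c_M(z))\,dz .\qedhere
\]
\end{proof}

We use the cells as follows. Let $v_c(\omega)\in\cG$ be measurable in $(c,\omega)$. Suppose that the family $(v_c)_{c\in\bR^d}$ is almost surely bounded in $\cG$, and that for each $b$, almost surely, $v_{c+b}(\tau_b\omega)=\tau_bv_c(\omega)$ for all $c$. Fix $\phi\in\cD$ with $\int\phi=1$ and set
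\begin{align}\label{patch}
u_M(z)=\int\phi(z-z')\,v_{c_M(z')}(z)\,dz' .
\end{align}
By Leibniz' rule, $\|u_M\|_n\le C_n\sup_c\|v_c\|_n$, so $u_M\in\cX$. On any fixed compact set, $u_M=v_{c_M(0)}$ with probability tending to one. Hence \eqref{tail} gives
\begin{align}\label{patchlim}
u_M-v_{c_M(0)}\to0\quad\text{in probability in }\cG\qquad(M\to\infty).
\end{align}

\begin{theorem}\label{onto}
If $k<d$, then $P:\cX\to\cX$ is onto and not injective.
\end{theorem}

\begin{proof}
For an integer $R\ge3$ and $b>0$, define the walls
\[
\cW_R(b)=\{(x,y):\dist(y_i,R\bZ)\le b\text{ for some }i\}.
\]
They have density at most $2db/R$.

\emph{Step 1: solving away from the walls.} Let $I$ run through the cubes $Rl+[0,R]^{d-k}$, $l\in\bZ^{d-k}$. Let the $\chi_I(y)$ be translates of one smooth function, with $\chi_I$ supported in the interior of $I$ and equal to $1$ at the points of $I$ at distance at least $1$ from $\partial I$. With $E$ from Corollary \ref{fund}, put
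\[
Sf=\sum_I\chi_I\cdot\big(E*(\chi_If)\big),\qquad f\in\cG .
\]
By \eqref{conv}, $S$ is continuous on $\cG$. On $\bR^k\times\operatorname{int}I$ we have $P(E*(\chi_If))=\chi_If$, first for $f\in\cD$ and then by density. So $g=f-PSf$ is supported in $\cW_R(1)$.

\emph{Step 2: moving the error along the walls.} Let $R'$ be a multiple of $R$, and let $A\ge1$. Write $g=\sum_{l\in\bZ^{d-k}}g_l$ with $g_l=\psi(y-l)g$, where the integer translates of $\psi$ form a smooth partition of unity and $\psi$ is supported in $\{|y|\le1\}$. Only those $l$ occur for which $\dist(l_i,R\bZ)\le2$ for some $i$.

For such $l$, take the first such $i$. Let $\mathbf e$ be the second unit vector if $i=1$, and the first otherwise. Let $\ell\in\{1,\dots,R'\}$ satisfy $l\cdot\mathbf e+\ell\in R'\bZ$. Let $N_l,J_l,H_l$ be the measures of Proposition \ref{push}, chosen once for each pair $(\mathbf e,\ell)$. Define
\[
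Tf=Sf+\sum_lN_l*g_l,\qquad Hf=\sum_lH_l*g_l .
\]
The sums are locally finite in $y$, so $T$ and $H$ are continuous on $\cG$. The function $Tf-Sf$ is supported in $\cW_R(5)$. The function
\[
f-PTf-Hf=\sum_lJ_l*g_l
\]
is supported in $\cW_{R'}(2)$. By \eqref{conv}, for each $n$ there are $C$ and $n'$, \emph{independent of $A$}, such that
\begin{align}\label{Hsmall}
\|Hf\|_n\le Ce^{-A/2}\|f\|_{n'} .
\end{align}

Put $S^c=\tau_cS\tau_{-c}$, and define $T^c$ and $H^c$ likewise. The operators $S,T,H$ commute with the translations in $\bR^k\times R'\bZ^{d-k}$, so $c$ may be restricted to a compact set. Hence the three families are equicontinuous, and \eqref{Hsmall} holds for $H^c$ uniformly in $c$. The support properties give
\begin{align}
\|T^cf\|_n&=\|S^cf\|_n&&\text{if }-c\notin\cW_R(n+5),\label{w1}\\
\|f-PT^cf\|_n&=\|H^cf\|_n&&\text{if }-c\notin\cW_{R'}(n+2).\label{w2}
\end{align}

\emph{Step 3: $P$ is open and onto.} Given $n$ and $\eps$, fix $R$ with $2d(n+5)/R<\eps/4$. By equicontinuity,
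\[
\mathcal V=\Big\{f\in\cX:\bP\big(\sup_c\|S^cf\|_n>\eps/2\big)<\eps/4\Big\}
\]
is a neighbourhood of $0$. Let $f\in\mathcal V$, and define $u_M$ by \eqref{patch} with $v_c=T^cf$. For any choice of $R'$ and $A$, Lemma \ref{cells} iii), \eqref{patchlim} and \eqref{w1} show that $u_M\in U(n,\eps)$ for large $M$.

Now let $\tilde n$ and $\tilde\eps$ be arbitrary. Choose first $R'$, then $A$, and then $M$ large. By \eqref{w2}, \eqref{Hsmall} and \eqref{patchlim}, we get $f-Pu_M\in U(\tilde n,\tilde\eps)$. Thus $\mathcal V\subset\overline{P(U(n,\eps))}$, and (O) applies.

\emph{Step 4: $P$ is not injective.} Choose $\zeta\in\bC$ with $p(\zeta e_{k+1})=0$. Let $v$ be the $R\bZ^{d-k}$-periodic function of $y$ which equals $\chi_I(y)\,\Re e^{\zeta(y_1-R/2)}$ on $I=[0,R]^{d-k}$. Then $Pv$ is supported in $\cW_R(1)$. The exponential has modulus at least $1$ on half of $I$, and $|\cos|\ge1/2$ on two thirds of a period. So $\{|v|\ge1/2\}$ has density greater than $1/4$ for large $R$.

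Apply \eqref{patch} to $v_c=\tau_cv$, and let $R\to\infty$ with $M=M(R)$ sufficiently large. This gives a sequence $u^{(R)}\in\cX$ with $Pu^{(R)}\to0$ and $\bP(|u^{(R)}(0)|\ge1/4)\ge1/5$. If $P$ were injective, its inverse would be continuous by Step 3, which is a contradiction.
\end{proof}

\section{CARMA generalized processes}\label{sec5}

\begin{definition}[{\cite[Definition 4.1]{B1}}]
A \emph{CARMA$(p,q)$ generalized process} is a generalized process $s$, on the same probability space as $\dot L$, such that $\langle s,p(-D)\varphi\rangle=\langle\dot L,q(-D)\varphi\rangle$ almost surely for each $\varphi\in\cD$.
\end{definition}

The strip condition of \cite{B1} reads as follows.

\begin{assumption}\label{strip}
For some $\eps>0$, the function $q(i\zeta)/p(i\zeta)$ extends holomorphically to $\{\zeta\in\bC^d:|\Im\zeta|<\eps\}$.
\end{assumption}

We can now prove the main result. In the statements on necessity and uniqueness, $s$ need not be a function of $\dot L$, nor jointly stationary with it.

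\begin{theorem}\label{main}
Let $p$ be semi-elliptic, with $k$ and $\kappa$ as in \eqref{kappa}, and let $q$ be a polynomial not divisible by $p$. Let $\dot L$ be a non-deterministic L\'evy white noise with L\'evy measure $\nu$. Suppose that $k<d$ or that Assumption \ref{strip} holds. Then a stationary CARMA$(p,q)$ generalized process exists if and only if
\[
\int_{|r|>1}(\log|r|)^\kappa\,\nu(dr)<\infty .
\]
Moreover:
\begin{itemize}
\item[i)] The moment condition is necessary also when $k=d$ and Assumption \ref{strip} fails.
\item[ii)] If $k<d$ and the moment condition holds, there are infinitely many stationary solutions which are measurable, translation equivariant functions of $\dot L$.
\item[iii)] If $k=d$ and $p$ has no zero on $i\bR^d$, then Assumption \ref{strip} holds and any two stationary solutions agree almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Necessity.} This part does not use Assumption \ref{strip}. For $k=0$ there is nothing to prove, so let $k\ge1$. Let $s$ be a stationary solution, and take $\varphi,\eps,C$ from Proposition \ref{jump}. By Lemma \ref{tight} and inner regularity, there are $K\ge1$ and a compact set $\cA\subset C^\infty(\bR^d)$ of tight functions such that
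\[
\bP(s*\varphi\in\cA)>3/4,\qquad\eps_k(f,K,7)\le\eps/2\quad(f\in\cA).
\]
The field $F=\dot L*q(D)\varphi$ equals $P(s*\varphi)$ almost surely. So it lies in the compact set $P\cA$ with probability greater than $3/4$.

Suppose that \eqref{logk} fails. By \eqref{volume}, the set
\[
\{(x,y,r):|y|\le1,\ |r|>2Ke^{C(1+w(x))}\}
\]
has infinite $\lambda^d\otimes\nu$-measure. Choose a bounded Borel subset $\Sigma$ of finite measure at least $4$, and let $(z_1,r_1)\in\Sigma$ be as in Lemma \ref{add}. By that lemma,
\[
F'=F+r_1\tau_{z_1}q(D)\varphi
\]
lies in $P\cA$ with probability greater than $1/2$. So with positive probability, both $F$ and $F'$ lie in $P\cA$. Hence there are $f,f'\in\cA$ and $(z^0,r)\in\Sigma$ with
\[
P(f'-f)=r\,\tau_{z^0}q(D)\varphi .
\]
The function $f'-f$ is tight, and $\eps_k(f'-f,2K,7)\le\eps$ by \eqref{subadd}. Proposition \ref{jump} gives $|r|\le2Ke^{C(1+w(x^0))}$. This contradicts $(z^0,r)\in\Sigma$.

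\emph{Sufficiency.} If $k=d$, then $\kappa=d$, and this is \cite[Theorem 4.3]{B1}. Let $k<d$ and assume \eqref{logk}. We claim that $\dot L*\varphi\in\cG$ almost surely for each $\varphi\in\cD$. This is clear for $k=0$. For $k\ge1$, $n\in\bN$ and $x\in\bZ^k$, let $Y(x)$ be the maximum modulus of the derivatives of $\dot L*\varphi$ of order at most $n$ on $\{(x',y):|x'-x|\le1,\ |y|\le n\}$.

Split the noise into its jumps of modulus greater than $1$ and a remainder, which has finite second moments. By Sobolev's inequality, $Y(0)$ is dominated in law by $Y'+C\sum_{i=1}^N|r_i|$. Here $\bE Y'^2<\infty$, and the sum is compound Poisson with jump law proportional to $\one_{|r|>1}\nu(dr)$. Since $t\mapsto\log(1+t)$ is subadditive, \eqref{logk} gives $\bE(\log(1+Y(0)))^\kappa<\infty$. The number of $x\in\bZ^k$ with $w(x)<t$ is at most $C(1+t)^\kappa$. So for each $\delta>0$,
\[
\sum_{x\in\bZ^k}\bP\big(\log(1+Y(x))>\delta w(x)\big)\le C\,\bE\big(1+\delta^{-1}\log(1+Y(0))\big)^\kappa<\infty .
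\]
The Borel--Cantelli lemma proves the claim.

Let $N_0$ and $h_0$ be as in Lemma \ref{local}. By the claim, $h_0*q(D)\dot L\in\cX$. Theorem \ref{onto} gives $u\in\cX$ with $Pu=h_0*q(D)\dot L$. Then
\begin{align}\label{solution}
s=N_0*q(D)\dot L+u
\end{align}
satisfies $Ps=q(D)\dot L$. It is a measurable equivariant function of $\dot L$, and hence stationary. Adding multiples of a non-zero element of the kernel of $P$ in $\cX$ proves ii).

\emph{Uniqueness.} In the situation of iii), $p(i\cdot)$ has no zeros in a strip, as noted in the proof of Corollary \ref{liouville}. If $s$ and $s'$ are stationary solutions and $\varphi\in\cD$, then $u=s*\varphi-s'*\varphi$ is almost surely tight and satisfies $Pu=0$. So $u=0$ by Corollary \ref{liouville}. Letting $\varphi$ run through an approximate identity gives $s=s'$ almost surely.
\end{proof}

The theorem also gives information when only a factor of the autoregressive polynomial is semi-elliptic.

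\begin{corollary}\label{factor}
Let $p=p_0p_1$, where $p_0$ is semi-elliptic with indices $k$ and $\kappa$, and $p_1\ne0$ is an arbitrary polynomial.
\begin{itemize}
\item[i)] If $p_0$ does not divide $q$, then \eqref{logk} is necessary for the existence of a stationary CARMA$(p,q)$ generalized process. If in addition $k=d$ and Assumption \ref{strip} holds, then \eqref{logd} is necessary and sufficient.
\item[ii)] If $k<d$ and Assumption \ref{strip} holds for $q/p_1$, then \eqref{logd} is sufficient.
\end{itemize}
\end{corollary}

\begin{proof}
i) If $s$ is a stationary solution, then $p_1(D)s$ is a stationary CARMA$(p_0,q)$ generalized process, and Theorem \ref{main} applies. Sufficiency is \cite[Theorem 4.3]{B1}.

ii) The proof of \cite[Theorem 4.3]{B1} gives a solution of $p_1(D)s_1=q(D)\dot L$ of the form $\langle s_1,\varphi\rangle=\langle\dot L,G*(1-\Delta)^n\varphi\rangle$, with $e^{c|z|}G\in L^1$ for some $c>0$. The Borel--Cantelli argument above, now on $\bZ^d$ and with the weight $|z|$, shows that $\dot L*\varphi$ and its derivatives are almost surely $O(e^{\delta|z|})$ for every $\delta>0$. Truncating $G$ and passing to the limit, we get
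\[
s_1*\varphi=G(-\cdot)*\big(\dot L*(1-\Delta)^n\varphi\big).
\]
So $s_1*\varphi$ has the same growth. Since $|x|\le1+w(x)$, it belongs to the space $\cX$ of $p_0$. Formula \eqref{solution}, with $s_1$ in place of $q(D)\dot L$, gives a stationary solution of $p_0(D)s=s_1$.
\end{proof}

\begin{example}
If $p$ is elliptic and $d\ge2$, then $k=\kappa=0$. A stationary solution exists for every $q$ and every non-deterministic noise. In odd dimensions $d\ge3$, this covers the equations which \cite[Section 7]{B1} associates with the fields of Brockwell and Matsuda. The same conclusion holds for the heat operator in at least two space variables. For this operator and for the Laplacian, existence can also be derived from \cite{SSW}.
\end{example}

\begin{example}
The damped heat operator $\partial_t-\partial_x^2+1$ on $\bR^2$ has orders $(2,1)$, so $k=\kappa=2$. The equation $(\partial_t-\partial_x^2+1)s=\dot L$ has a stationary solution if and only if $\int_{|r|>1}(\log|r|)^2\nu(dr)<\infty$, and the solution is then unique.
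\end{example}

\begin{example}
The operator $1+\sum_{i=1}^d(-\partial_i^2)^{n_i}$ is semi-elliptic with $m_i=2n_i$, and it satisfies Assumption \ref{strip}. For $d=3$ and $n_1>n_2=n_3$, the exponent is $1-n_2/n_1$. In general, the terms of \eqref{kappa} can be any $k\le d-2$ distinct rationals in $(0,1)$. So for $d\ge3$, the exponents which occur in Theorem \ref{main} are exactly $d$ and the rational numbers in $[0,d-2)$.
\end{example}

\begin{remark}\label{open}
Theorem \ref{main} determines the optimal moment condition in \cite[Theorem 4.3]{B1} for every semi-elliptic $p$. For other polynomials we have only Corollary \ref{factor}, and we do not determine the optimal condition in general. We also give no general criterion when $k=d$ and Assumption \ref{strip} fails. Finally, the construction in Section \ref{sec4} is not linear in the noise, and we claim no moments for the resulting solutions.
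\end{remark}

\section{The stochastic heat equation on the line}\label{sec6}

When $k=d$, Assumption \ref{strip} cannot simply be omitted from Theorem \ref{main}, whatever moments the noise has.

\begin{proposition}
For no non-deterministic L\'evy white noise on $\bR^2$ does the equation $(\partial_t-\partial_x^2)s=\dot L$ have a stationary generalized solution.
\end{proposition}

\begin{proof}
Suppose that $s$ is one. Let $G$ be the heat kernel, and let $0\le\varphi\in\cD$ have integral $1$. The parameter $\rho$ plays no role in $\eps_2$, so we omit it. As before, there are $K$ and a compact set $\cA$ of tight smooth functions with $\bP(s*\varphi\in\cA)>3/4$, such that $|f(0)|\le K$ and $\eps_2(f,K)\le1/4$ for all $f\in\cA$.

Let $f,f'\in\cA$ with $P(f'-f)=g\in\cD$. The function $G*g$ tends to $0$ at infinity, so it is tight. By Corollary \ref{liouville} ii), $f'-f-G*g$ is a constant. This constant has modulus at most $2K$, because $\eps_2(f'-f,2K)\le1/2$. Hence
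\begin{align}\label{heatbound}
|G*g(0)|\le4K .
\end{align}

Let $I=[-\sqrt T,\sqrt T]\times[-2T,-T]$ in the coordinates $(x,t)$, with $T$ large. There is a possibly random measure $\pi$ on $I$, of constant sign and with $|\pi(I)|\ge cT^{3/4}$, such that the laws of $\dot L$ and $\dot L+\pi$ have total variation distance at most $1/4$. Indeed, if $\nu\ne0$, choose a compact interval $I'\not\ni0$ with $\nu(I')>0$, and apply Lemma \ref{add} with $\Sigma=I\times I'$ and $n=\lfloor\sqrt b/2\rfloor$. If $a>0$, take $\pi=cT^{-3/4}\one_I\lambda^2$ with small $c$, and use the Cameron--Martin formula.

With positive probability, both $\dot L*\varphi$ and $(\dot L+\pi)*\varphi$ lie in $P\cA$. Then \eqref{heatbound} holds for $g=\pi*\varphi$. But $G*\varphi\ge c'T^{-1/2}$ on $-I$, so $|G*g(0)|\ge cc'T^{1/4}$. This is a contradiction for large $T$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} D. Berger, \emph{L\'evy driven CARMA generalized processes and stochastic partial differential equations}, arXiv:1904.02928.
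\bibitem{B2} D. Berger, \emph{L\'evy driven linear and semilinear stochastic partial differential equations}, arXiv:1907.01926.
\bibitem{BL} P. J. Brockwell and A. Lindner, \emph{Existence and uniqueness of stationary L\'evy-driven CARMA processes}, Stochastic Process. Appl. 119 (2009), 2660--2681.
\bibitem{BM} P. J. Brockwell and Y. Matsuda, \emph{Continuous auto-regressive moving average random fields on $\bR^n$}, J. R. Stat. Soc. Ser. B 79 (2017), 833--857.
\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973), 345--356.
\bibitem{BLMS} L. Buhovsky, A. Logunov, E. Malinnikova and M. Sodin, \emph{A discrete harmonic function bounded on a large portion of $\bZ^2$ is constant}, Duke Math. J. 171 (2022), 1349--1378.
\bibitem{Ca} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. 59 (1968), 349--353.
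\bibitem{CAD} R. Carrizo Vergara, D. Allard and N. Desassis, \emph{A general framework for SPDE-based stationary random fields}, arXiv:1806.04999.
\bibitem{CK} T. Cia\'s and T. Kalmes, \emph{From zero solutions with partially bounded supports to solvability and Runge approximation for partial differential equations}, arXiv:2607.19272.
\bibitem{Dr} M. Drapatz, \emph{Strictly stationary solutions of spatial ARMA equations}, arXiv:1310.4676.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.
\bibitem{JMZ} B. Jessen, J. Marcinkiewicz and A. Zygmund, \emph{Note on the differentiability of multiple integrals}, Fund. Math. 25 (1935), 217--234.
\bibitem{Pham} V. S. Pham, \emph{L\'evy-driven causal CARMA random fields}, arXiv:1805.08807.
\bibitem{Ru} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.
\bibitem{SSW} K. Slutsky, M. Sodin and A. Wennman, \emph{Equivariant Borel liftings in complex analysis and PDE}, arXiv:2507.12058.
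\bibitem{Ti} \'A. Tim\'ar, \emph{Tree and grid factors of general point processes}, Electron. Commun. Probab. 9 (2004), 53--59.
\bibitem{We} B. Weiss, \emph{Measurable entire functions}, Ann. Numer. Math. 4 (1997), 599--605.
\end{thebibliography}

\end{document}
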